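\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\one{{\mathbf 1}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gr}{gr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Log canonical thresholds and Sylvester's sequence]
{Log canonical thresholds on complete intersections and Sylvester's sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In \cite{Ko2} and \cite{Ko3}, J.~Koll\'ar asked how close to $1$ a log
canonical threshold smaller than $1$ can be in a given dimension $n$. Put
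$$m_0=1,\qquad s_j=m_{j-1}+1,\qquad m_j=m_{j-1}s_j,$$
so that $s_1,s_2,\ldots$ is Sylvester's sequence $2,3,7,43,\ldots$. The
polynomial $z_1^{s_1}+\cdots+z_n^{s_n}$ has log canonical threshold
$$\frac1{s_1}+\cdots+\frac1{s_n}=1-\frac1{m_n},$$
and the sharp form of Koll\'ar's Gap Conjecture predicts that no threshold
lies between this number and $1$. For $n\leq 3$, see \cite{Ko1} and
\cite{Ko3}. The existence of some gap in every dimension was proved in
\cite{dFEM} for smooth varieties and in \cite{HMX} for log canonical ones,
by arguments that do not give its size.

We prove the sharp bound, in all dimensions, whenever the failure of log
canonicity can be seen by giving weights to the coordinates of some
embedding as a complete intersection. We also show that Koll\'ar's example
is essentially the only extremal one. The variety may be singular. There is
no restriction on the codimension of the embedding or on the degrees of the
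equations, and no nondegeneracy assumption. As in the work of L.~Ein and
M.~Musta\c{t}\v{a} on cones \cite{EM1}, the geometry enters through the
dimensions of jet schemes.

\medskip

To state the results, let $X$ be a normal complex variety of dimension
$n\geq1$, which is a local complete intersection and is log canonical at a
point $P$. Let $Z\subsetneq X$ be a closed subscheme through $P$, and let
$c_P(X,Z)$ be the log canonical threshold at $P$. A \emph{presentation} of
$(X,Z)$ is an isomorphism
$$\widehat{\cO}_{X,P}\simeq\CC[[z_1,\ldots,z_r]]/(G_1,\ldots,G_k),
\qquad k=r-n,$$
together with a finite set $F$ of power series whose classes generate the
ideal of $Z$. The number $r$ can be arbitrarily large. For
$w\in\RR_{\geq0}^r$, we write $|w|=\sum_iw_i$, we denote by $w(G)$ the
smallest weight of a monomial in a series $G$, and we put
$w(F)=\min_{f\in F}w(f)$. We say that $(X,Z)$ satisfies condition $(*)$ if
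$$|w|-\sum_{j=1}^kw(G_j)<w(F)\leqno(*)$$
for some presentation and some $w$. This forces $c_P(X,Z)<1$; see
Lemma~\ref{weights} below.

\begin{theorem}\label{main1}
If $(X,Z)$ satisfies $(*)$, then
$$c_P(X,Z)\leq 1-\frac{1}{m_n}.$$
\end{theorem}

\begin{theorem}\label{main2}
Under the same hypothesis, $c_P(X,Z)=1-1/m_n$ if and only if $X$ is smooth
at $P$ and there are formal coordinates $z_1,\ldots,z_n$ with the following
property. If $z_i$ is given weight $1/s_i$, then every element of the
completed ideal of $Z$ has weight at least $1$, and some element has the
form
$$z_1^{s_1}+\cdots+z_n^{s_n}+(\text{terms of weight}>1).$$
\end{theorem}

There is an intrinsic condition that implies $(*)$. For a prime divisor $E$
over $X$ with center $P$, let $A_X(E)$ be its log discrepancy and let
$\gr_E\cO_{X,P}$ be the graded ring of the filtration defined by $\ord_E$.

\begin{corollary}\label{divisor}
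Suppose that there is such a divisor with $A_X(E)<\ord_E(Z)$ for which
$\gr_E\cO_{X,P}$ is finitely generated and a complete intersection. Then
$(X,Z)$ satisfies $(*)$, so both theorems apply.
\end{corollary}

The divisor $E$ is not required to compute the threshold.

\begin{remark}
Let $X$ be a cone defined by weighted homogeneous equations of degrees
$d_1,\ldots,d_k$, and let $Z$ be defined by forms of degree
$e>|w|-\sum_jd_j$. Then $(*)$ holds. Such weighted complete intersections
therefore never give a counterexample to the Gap Conjecture, whether or not
they are quasi-smooth.

Additional variables matter even when $X$ is smooth. Take $X=\AA^5$,
$q=\sum_ix_i^2$, and let $Z$ be defined by $f=q^2+\sum_ix_i^7$. In any
system of formal coordinates, the quartic part of $f$ is the square of a
nondegenerate quadratic form $Q$. A nonzero term of $\det Q$ gives
$5w(Q)\leq2|w|$, hence $w(f)\leq4|w|/5$. Thus $(*)$ holds for no
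presentation with $k=0$. It does hold for $G_1=u-q$ and
$F=\{u^2+\sum_ix_i^7\}$, with $x_i$ of weight $1/7$ and $u$ of weight $1/2$:
the two sides are $13/14$ and $1$.

We do not prove the Gap Conjecture in general, and we do not claim that
every pair with $c_P(X,Z)<1$ satisfies $(*)$.
\end{remark}

The relation with earlier work is as follows.

\begin{remark}
For $k=0$, Theorem~\ref{main1} is a statement about one Newton polyhedron.
It is close to the sharp results on lattice simplices of Averkov,
Kr\"umpelmann and Nill \cite{AKN} (see \cite{Am} for applications to toric
thresholds), and we claim no novelty in that case. The point of the theorem
is that the bound depends only on $r-k$. Inequality~(\ref{ps}) below is an
analogue of Averkov's product-sum inequalities \cite{Av}, in which the
equations are counted with a negative sign. The summation by parts in
Lemma~\ref{numerical} adapts Soundararajan's proof \cite{So} of the extremal
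property of Sylvester's sequence. The idea of making a valuation monomial by
changing the embedding comes from Teissier \cite{Te}.
\end{remark}

\section{Jet scheme and Newton polyhedron computations}

Our reference for log canonical pairs is \cite{Ko2}. The $m$th jet scheme
$X_m$ parametrizes the morphisms ${\rm Spec}\,\CC[t]/(t^{m+1})\to X$. For
$1\leq e\leq m+1$, let $X_m(Z,e)$ be the set of $m$-jets centered at $P$
along which the ideal of $Z$ vanishes to order at least $e$. This set only
depends on the completion of $(X,Z)$ at $P$.

\begin{theorem}\label{ingred}{\rm (\cite{EM2}, \cite{ELM}, \cite{Mu})}
Let $c\geq0$. If $(X,cZ)$ is log canonical at $P$, then
$$\dim X_m(Z,e)\leq(m+1)n-ce$$
whenever $1\leq e\leq m+1$. Conversely, if $X$ is smooth and this holds for
all $m$ and $e=m+1$, then $c_P(X,Z)\geq c$.
\end{theorem}

The second assertion is the local form of the main formula in \cite{Mu}.
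For the first one, embed $X$ locally in a smooth variety $A$, with
codimension $k$. Inversion of adjunction \cite{EM2} shows that $(A,kX+cZ)$
is log canonical at $P$. By \cite{ELM}, the arcs on $A$ having order at
least $m+1$ along $X$ and at least $e$ along $Z$ then form a set of
codimension at least $k(m+1)+ce$, which is the stated inequality.

We need three lemmas.

\begin{lemma}\label{weights}
For every presentation and every $w\in\RR_{\geq0}^r$, we have
$$c_P(X,Z)\cdot w(F)\leq|w|-\sum_{j=1}^kw(G_j).$$
\end{lemma}

\begin{proof}
Both sides are continuous and homogeneous in $w$, so we may assume that the
$w_i$ are positive integers. For $m\gg0$, the $m$-jets of $\AA^r$ with
$\ord z_i\geq w_i$ for all $i$ form an affine space of dimension
$(m+1)r-|w|$. On this space, the vanishing of $G_j$ is given by
$m+1-w(G_j)$ equations. The common zero set contains the constant jet, and
it lies in $X_m(Z,e)$ for $e=w(F)$. Ther\noindent efore
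$$\dim X_m(Z,e)\geq(m+1)n-|w|+\sum_jw(G_j),$$
and we conclude by Theorem~\ref{ingred}.
\end{proof}

\begin{lemma}\label{det}
Let $M$ be a square matrix whose rows are indexed by $I\sqcup J$, and let
$w_i>0$ for $i\in I$ and $0<d_j\leq1$ for $j\in J$. Suppose that each column
has one of the following forms, where $a\in\RR_{\geq0}^I$ and the $e_j$ are
the standard basis vectors of $\RR^J${\rm :}
$$(a,0)\ \text{ with }\langle w,a\rangle\leq1,\qquad
(a,e_j)\ \text{ with }\langle w,a\rangle\leq d_j.$$
If every $e_j$ occurs in at least two columns, then
$$|\det M|\leq\prod_{j\in J}d_j\Big/\prod_{i\in I}w_i.$$
\end{lemma}

\begin{proof}
After multiplying each row $i\in I$ by $w_i$, we may assume that all $w_i$
equal $1$. The determinant is an affine function of each vector $a$, and $a$
ranges over a simplex. We may thus assume that every $a$ is a vertex of its
simplex. Let $n_j\geq2$ be the number of columns containing $e_j$. Multiply
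row $j$ by $d_j$ and divide these $n_j$ columns by $d_j$. We get a matrix of
zeros and ones, in which each column has at most one $1$ in the rows from
$I$ and at most one $1$ in the rows from $J$. This is a submatrix of the
incidence matrix of a bipartite graph, so its determinant is $0$ or $\pm1$.
Hence $|\det M|\leq\prod_jd_j^{\,n_j-1}\leq\prod_jd_j$.
\end{proof}

\begin{lemma}\label{numerical}
Let $1\geq x_1\geq\cdots\geq x_L>0$ be real numbers, with signs
$\epsilon_1,\ldots,\epsilon_L\in\{\pm1\}$. For $0\leq l\leq L$, put
$$n_l=\sum_{i\leq l}\epsilon_i,\qquad
g_l=1-\sum_{i\leq l}\epsilon_ix_i,\qquad
N_l=\prod_{i\leq l}x_i^{-\epsilon_i}.$$
Suppose that for every $l\geq1$ we have $n_l\leq n$ and
\begin{equation}\label{ps}
g_l\geq\min\{x_l,1/N_l\}.
\end{equation}
Then $g_L\geq1/m_n$. If equality holds, then the list consists of the terms
$1/s_1,\ldots,1/s_n$ with sign $+1$, and of disjoint pairs, each formed by a
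term with sign $-1$ and a later term of the same size with sign $+1$.
\end{lemma}

\begin{proof}
Let $\nu=\max_ln_l$, so that $0\leq\nu\leq n$. For $0\leq j\leq\nu$, let
$l_j$ be the first index with $n_{l_j}=j$. We write $\gamma_j=g_{l_j}$,
$M_j=N_{l_j}$ and, for $j\geq1$, $y_j=x_{l_j}$.

If all partial sums of a sequence of signs are $\leq0$, then the signs $+1$
can be matched with distinct earlier signs $-1$. Applied to the terms after
$l_\nu$, this gives $g_L\geq\gamma_\nu$. Equality holds only if these terms
split into pairs of equal size.

The terms strictly between $l_{j-1}$ and $l_j$ split in the same way into
pairs $(d,w)$, where $d$ has sign $-1$, $w$ has sign $+1$, and
$d\geq w\geq y_j$. Let $u_j\geq0$ be the sum of the numbers $\log(d/w)$ over
these pairs. We have $d-w\geq y_j\log(d/w)$, with equality only if $d=w$.
Hence
$$M_j=M_{j-1}e^{u_j}/y_j,\qquad\gamma_j\geq\gamma_{j-1}-y_j+y_ju_j.$$
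In particular $M_j\geq1/y_j\geq1$ for $j\geq1$. It follows from (\ref{ps})
that $\gamma_j\geq1/M_j$, and this also holds for $j=0$.

Put $\delta_j=\gamma_j-1/m_j$ and $\lambda_j=\log(M_j/m_j)$. We have just
seen that $\lambda_j\leq0$ implies $\delta_j\geq0$, and that $\lambda_j<0$
implies $\delta_j>0$. Note that
$$\frac1{s_j}=\frac1{m_{j-1}}-\frac1{m_j}=\frac{m_{j-1}}{m_j}.$$
The concavity of the logarithm now gives
\begin{equation}\label{step}
\delta_j-\delta_{j-1}\geq\frac1{s_j}-y_j+y_ju_j
\geq y_j\Big(\log\frac{1}{s_jy_j}+u_j\Big)=y_j(\lambda_j-\lambda_{j-1}).
\end{equation}
Equality holds throughout only if $y_j=1/s_j$ and $d=w$ in all the pairs
between $l_{j-1}$ and $l_j$.

Suppose that $j\geq1$ and $\lambda_j\geq0$. Let $h<j$ be the largest index
with $\lambda_h\leq0$; it exists since $\lambda_0=0$. We add the
inequalities (\ref{step}) and sum by parts to get
\begin{equation}\label{abel}
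\delta_j\geq\delta_h-y_{h+1}\lambda_h
+\sum_{h<i<j}(y_i-y_{i+1})\lambda_i+y_j\lambda_j.
\end{equation}
Every term on the right is nonnegative. Thus $\delta_j\geq0$ in all cases,
and $g_L\geq1/m_\nu\geq1/m_n$.

If $g_L=1/m_n$, then $\nu=n$, $g_L=\gamma_n$ and $\delta_n=0$. Whenever
$\delta_j=0$ with $j\geq1$, we have $\lambda_j\geq0$. Then (\ref{abel})
shows that $\delta_h=0$ and that (\ref{step}) is an equality for the indices
$h+1,\ldots,j$. The last assertion follows by descending induction.
\end{proof}

We can now prove the statements from the Introduction.

\begin{proof}[Proof of Theorem~\ref{main1}]
We may assume that $c_P(X,Z)>0$. Fix a presentation for which $(*)$ holds,
and put
$$c=\inf\Big\{\frac{|w|-\sum_jw(G_j)}{w(F)}\ :\
w\in\RR_{\geq0}^r,\ w(F)>0\Big\}.$$
By Lemma~\ref{weights} and $(*)$, we have $0<c_P(X,Z)\leq c<1$. We will show
that $1-c\geq1/m_n$. The numerator and the denominator above are
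nonnegative, and they are linear on the cones of a finite fan. Hence the
infimum is attained at some vector $v$.

Let $\Gamma_0$ be the Newton polyhedron of $F$, and $\Gamma_j$ that of
$G_j$. Since $|w|\geq c\,w(F)+\sum_jw(G_j)$ for all $w\geq0$, the vector
$\one=(1,\ldots,1)$ lies in $c\Gamma_0+\Gamma_1+\cdots+\Gamma_k$. We can
thus write
\begin{equation}\label{decomp}
\one=cp_0+p_1+\cdots+p_k+b,\qquad b\in\RR_{\geq0}^r.
\end{equation}
Here $p_j$ is a convex combination, with positive coefficients, of the
elements of a finite set $S_j\subset\ZZ_{\geq0}^r\setminus\{0\}$. These
elements are exponents occurring in $F$ if $j=0$, and in $G_j$ if $j\geq1$.
By pairing (\ref{decomp}) with $v$, we see that $\langle v,b\rangle=0$, and
that $\langle v,\cdot\rangle$ is equal to $v(F)$ on $S_0$ and to $v(G_j)$ on
$S_j$.

\smallskip

We next replace $v$ by a weight vector that admits no deformations. Let $W$
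be the cone of all $w\in\RR_{\geq0}^r$ such that $\langle w,b\rangle=0$ and
$\langle w,\cdot\rangle$ is constant on each $S_j$. Denote these constants
by $d_0,\ldots,d_k$. Since $v\in W$, we can choose $w$ on an extremal ray of
$W$ with $d_0>0$. We scale it so that $\max_jd_j=1$, and we fix an index
$\tau$ with $d_\tau=1$, taking $\tau=0$ if possible.

Let $I_+$ be the support of $w$. If $i\in I_+$, then $b_i=0$. By
(\ref{decomp}), the variable $z_i$ occurs in some $S_j$, hence $w_i\leq1$.
Pairing (\ref{decomp}) with $w$ gives
\begin{equation}\label{gap}
1-|w|+\sum_{j\neq\tau}d_j=(1-c)d_0.
\end{equation}

Put $S'_0=S_0\cup\{0\}$, and $S'_j=S_j$ for $j\geq1$. We claim that
\begin{equation}\label{strict}
\langle\xi,\one\rangle<\sum_{j=0}^k\max_{a\in S'_j}\langle\xi,a\rangle
\end{equation}
for every nonzero $\xi\in\RR^r$ supported on $I_+$. Indeed, as $0<c<1$, the
vector $cp_0$ is a convex combination of all the elements of $S'_0$ with
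positive coefficients. So (\ref{decomp}) gives the weak inequality, with
equality only if $\langle\xi,\cdot\rangle$ is constant on every $S'_j$. In
that case $w\pm\eta\xi\in W$ for small $\eta>0$, and $\xi$ is a multiple of
$w$ by extremality. Since $\langle\xi,\cdot\rangle$ vanishes on $S_0$ and
$d_0>0$, we get $\xi=0$. This proves the claim.

\smallskip

We now form a list, in order to apply Lemma~\ref{numerical}. It has a term
of size $w_i$ and sign $+1$ for each $i\in I_+$, and a term of size $d_j$
and sign $-1$ for each $j\in\{0,\ldots,k\}\setminus\{\tau\}$ with $d_j>0$.
Call an ordering of the list \emph{admissible} if the sizes are
nonincreasing and each $j$ comes before all $i$ such that $z_i$ occurs in
$S_j$. For such $i$ we have $w_i\leq d_j$, so we get an admissible ordering
by putting the negative terms first among terms of equal size. Fix any
admissible ordering. By (\ref{gap}), we have $g_L=(1-c)d_0$.

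Consider the first $l$ terms. Let $I$ and $J$ be the sets indexing the
positive and the negative ones, so that
$$n_l=\#I-\#J,\qquad g_l=1-\sum_{i\in I}w_i+\sum_{j\in J}d_j,\qquad
N_l=\prod_{j\in J}d_j\Big/\prod_{i\in I}w_i.$$
There are $k-\#J$ indices $j\notin J\cup\{\tau\}$. For each of them, no
variable from $I$ occurs in $S_j$: this follows from admissibility if
$d_j>0$, and it is clear if $d_j=0$. Add the coordinates in (\ref{decomp})
with indices outside $I$. Since $|p_j|\geq1$ for all $j$ and $c>0$, we get
$r-\#I>k-\#J-1$. Hence $n_l\leq n$.

It remains to check (\ref{ps}). If $I$ is empty, then $g_l\geq1$, so we
assume that it is not. We denote the projection to $\RR^I$ by a bar. By
(\ref{strict}), the point $\overline{\one}$ is in the interior of the
polytope
$$\conv\overline{S'_\tau}+\sum_{j\in J}\conv\overline{S'_j}\subset\RR^I.$$
It stays in this polytope when the first summand is multiplied by a number
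slightly smaller than $1$. Consider the following system in the nonnegative
unknowns $\mu_{j,a}$, where $j\in J\cup\{\tau\}$ and $a\in S'_j$:
\begin{equation}\label{system}
\sum_{j,a}\mu_{j,a}\overline a=\overline{\one},\qquad
\sum_a\mu_{j,a}=1\quad(j\in J).
\end{equation}
We have shown that the minimum $c'$ of $\sum_a\mu_{\tau,a}$ over its
solutions satisfies $c'<1$. Choose a vertex of the solution set at which the
minimum is attained, and discard the unknowns that vanish there. The
remaining columns of (\ref{system}) are linearly independent. Since
$\langle\overline w,\overline a\rangle\leq d_j$ for $a\in S'_j$, we have
\begin{equation}\label{pairing}
\sum_{i\in I}w_i=\sum_{j,a}\mu_{j,a}\langle\overline w,\overline a\rangle
\leq c'+\sum_{j\in J}d_j.
\end{equation}
In other words, $g_l\geq1-c'$.

Let $J_1$ be the set of those $j\in J$ for which only one unknown
$\mu_{j,a_j}$ remains; its value is then $1$. If $\overline{a_j}=0$ for some
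$j\in J_1$, then $d_j$ can be omitted from (\ref{pairing}). This gives
$g_l>d_j\geq x_l$, and (\ref{ps}) holds.

Otherwise, (\ref{system}) shows that the vectors $\overline{a_j}$ with
$j\in J_1$ have disjoint nonempty supports, on which all the other columns
vanish. Delete these columns, the rows indexed by their supports, and the
rows indexed by $J_1$. We obtain a system with independent columns, whose
rows are indexed by some $I'\subseteq I$ and by $J'=J\setminus J_1$. The
product of the $w_i$ over the support of $\overline{a_j}$ is at most $d_j$,
since each factor is at most $d_j\leq1$. Hence
$$\prod_{j\in J'}d_j\Big/\prod_{i\in I'}w_i\leq N_l.$$

The rows indexed by $J'$ are nonzero and have disjoint supports. We can thus
complete them, using rows indexed by some $I''\subseteq I'$, to an
invertible square matrix $M$ with integer entries (if $M$ is empty, we put
$\det M=1$). Lemma~\ref{det} applies to $M$, because $d_\tau=1$ and at least
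two columns remain for each $j\in J'$. As $w_i\leq1$ for
$i\in I'\setminus I''$, it gives $|\det M|\leq N_l$. By Cramer's rule,
$c'\det M$ is an integer. Since $c'<1$, we conclude that
$$g_l\geq1-c'\geq1/|\det M|\geq1/N_l.$$

This proves (\ref{ps}), and Lemma~\ref{numerical} gives
\begin{equation}\label{final}
1-c_P(X,Z)\geq1-c\geq(1-c)d_0\geq1/m_n,
\end{equation}
as required.
\end{proof}

\smallskip

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that $c_P(X,Z)=1-1/m_n$. Among the presentations for which $(*)$
holds, choose one with $r$ minimal. We keep the notation of the previous
proof.

We first show that for $j\geq1$, the set $S_j$ contains no exponent of a
linear monomial. Suppose that it contains the exponent of $z_i$, so that
$v_i=v(G_j)$. The automorphism of $\CC[[z]]$ that sends $z_i$ to $G_j$ and
fixes the other variables maps each ideal $\{G:v(G)\geq a\}$ into itself. It
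maps this ideal onto itself, since the ring is Noetherian. We may therefore
assume that $G_j=z_i$, without changing any $v$-weights. By setting $z_i=0$
we get a presentation in $r-1$ variables, in which the weights of $F$ and of
the other equations have not decreased. It satisfies $(*)$ for the
restriction of $v$, contradicting the choice of $r$.

All the inequalities in (\ref{final}) are equalities. Thus $d_0=1$,
$\tau=0$, and we are in the equality case of Lemma~\ref{numerical} for every
admissible ordering. In particular $n_L=n$. This means that there are as
many indices $j$ with $d_j=0$ as there are indices $i$ with $w_i=0$. If
$d_j=0$, then $p_j$ is supported outside $I_+$, and $|p_j|\geq2$ by the
previous paragraph. It follows from (\ref{decomp}) that both numbers are
zero.

All the $w_i$ are now positive, and for $j\geq1$ the monomials from $S_j$
have degree at least $2$. Hence $w_i<d_j$ whenever $z_i$ occurs in $S_j$.
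The ordering that puts the \emph{positive} terms first among terms of equal
size is therefore admissible. In this ordering, no negative term is followed
by a positive one of the same size. Lemma~\ref{numerical} shows that $k=0$,
so $X$ is smooth at $P$, and that $w_i=1/s_i$ after renumbering the
variables.

The vector $w$ spans an extremal ray of $W$ and has full support, so
$W=\RR_{\geq0}w$. Thus $v$ is a multiple of $w$, and $w(F)=1$. Since the
$s_i$ are pairwise relatively prime, the only monomials of weight $1$ are
$z_1^{s_1},\ldots,z_n^{s_n}$. Equation (\ref{decomp}) reads $\one=cp_0$, so
each of these monomials occurs in some element of $F$. After rescaling the
coordinates, a general linear combination of the elements of $F$ has the
required form.

The other implication is a special case of Proposition~\ref{standard} below.
\end{proof}

\smallskip

\begin{proof}[Proof of Corollary~\ref{divisor}]
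The ring $R=\gr_E\cO_{X,P}$ is a domain with fraction field $\CC(E)(t)$, so
it has dimension $n$. Write $R=\CC[z_1,\ldots,z_r]/(g_1,\ldots,g_k)$ with
$k=r-n$, where $z_i$ has degree $w_i>0$ and $g_j$ is homogeneous of degree
$d_j$. Lift each $z_i$ to $y_i\in\cO_{X,P}$. By Izumi's theorem \cite{Iz},
the filtration given by $\ord_E$ defines the usual topology of the local
ring. Successive approximation then shows that $z_i\mapsto y_i$ gives a
surjection $\CC[[z]]\to\widehat{\cO}_{X,P}$. It also shows that the kernel
is generated by series $G_j$ with initial forms $g_j$, and that an element
of order $e$ along $E$ has a lift of weight $e$. We get a presentation with
$w(G_j)=d_j$ and $w(F)=\ord_E(Z)$. It is enough to prove that
$A_X(E)=|w|-\sum_jd_j$.

Since $R$ is generically smooth, we may assume that
$\det(\partial g_j/\partial z_i)_{i>n}$ is nonzero in $R$. The class $D$ of
$\det(\partial G_j/\partial z_i)_{i>n}$ then has order
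$\sum_jd_j-\sum_{i>n}w_i$ along $E$. Moreover, $z_1,\ldots,z_n$ are
algebraically independent in $R$, so the form
$d\log y_1\wedge\cdots\wedge d\log y_n$ has a pole of order exactly $1$
along $E$. By the adjunction formula, $dy_1\wedge\cdots\wedge dy_n$ is $D$
times a generator of the completion of $\omega_X$ at $P$. Hence
$$A_X(E)=\sum_{i\leq n}w_i-\ord_E(D)=|w|-\sum_jd_j,$$
which completes the proof.
\end{proof}

We end with a classical computation (see \cite{Ko2}, \S8), which has a short
proof in terms of jets.

\begin{proposition}\label{standard}
Let $X$ be smooth at $P$, with formal coordinates $z_i$ of weights $1/a_i$,
where the $a_i$ are positive integers and $c=\sum_i1/a_i\leq1$. Suppose that
all the elements of the completed ideal of $Z$ have weight at least $1$, and
that one of them is $f=\sum_iz_i^{a_i}+(\text{terms of weight}>1)$. Then
$c_P(X,Z)=c$.
\end{proposition}

\begin{proof}
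Lemma~\ref{weights} gives $c_P(X,Z)\leq c$. By Theorem~\ref{ingred}, it
remains to show that $\dim X_{e-1}(Z,e)\leq ne-ce$ for every $e\geq1$. We
divide this set according to the value of
$$b=\min\{e,\ a_1\ord z_1,\ldots,a_n\ord z_n\}.$$
The jets with $\ord z_i\geq b/a_i$ for all $i$ form an affine space of
dimension at most $ne-cb$. This settles the case $b=e$.

If $b<e$, choose $i$ with $a_i\ord z_i=b$, and write
$z_i=t^{b/a_i}(\xi_0+\xi_1t+\cdots)$ with $\xi_0\neq0$. The coefficient of
$t^{b+j}$ in $f$ does not involve $\xi_l$ for $l>j$. It involves $\xi_j$
only through the term $\xi_0^{a_i}$ if $j=0$, and through
$a_i\xi_0^{a_i-1}\xi_j$ if $j>0$. The vanishing of $f$ modulo $t^e$
therefore leaves finitely many choices for $\xi_0,\ldots,\xi_{e-b-1}$, once
the other coefficients are fixed. This part of $X_{e-1}(Z,e)$ has dimension
at most $ne-cb-(e-b)\leq ne-ce$.
\end{proof}

\end{document}
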